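\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\e}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\one}{\mathbf{1}}

\title{Robustly Self-Ordered Graphs:\\ The Optimal Parameter and a Nearly Optimal Local Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{$\gamma$-robustly self-ordered} if every permutation that moves $t$ of its vertices changes at least $\gamma t$ adjacencies. Goldreich and Wigderson constructed such $d$-regular graphs in which the neighbors of a vertex can be found in polylogarithmic time. In their construction, $\gamma$ is a positive constant smaller than~1.

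We give a construction that is equally explicit and has $\gamma=d-\sqrt{8d}-23$. The graphs are $d$-regular expanders, and are available in every sufficiently large admissible size.

We also show that, for every $d\geq3$, the best asymptotic value of $\gamma$ is exactly $d-2$. No large graph of maximum degree $d$ achieves $d-2+\e$. On the other hand, $d-2-\e$ is achieved by almost all $d$-regular graphs, and by graphs that can be constructed deterministically in time polynomial in their size.
\end{abstract}

\section{Introduction}

A graph is \emph{self-ordered}, or asymmetric, if it has no automorphism other than the identity. Goldreich and Wigderson~\cite{GW} studied a quantitative form of this condition, in which a permutation must damage the graph in proportion to the number of vertices that it moves. For a graph $G=(V,E)$ and a permutation $\pi$ of $V$, we write $\pi(E)=\{\{\pi(u),\pi(v)\}:\{u,v\}\in E\}$.

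\begin{definition}[Robust self-ordering~\cite{GW}]
A graph $G=(V,E)$ is \emph{$\gamma$-robustly self-ordered} if every permutation $\pi:V\to V$ satisfies
\[
|E\,\triangle\,\pi(E)|\;\geq\;\gamma\cdot|\{v\in V:\pi(v)\neq v\}|.
\]
We refer to $\gamma$ as the \emph{robustness parameter}.
\end{definition}

The main theorem of~\cite{GW} (Theorem~1.3 there) states that, for every sufficiently large constant $d$, there are $d$-regular $n$-vertex graphs that have a constant robustness parameter and are \emph{locally constructible}. This means that a deterministic algorithm, given $n$ and a vertex, lists the neighbors of that vertex in $\poly(\log n)$-time. The parameter obtained is smaller than~1, however large $d$ is. Allowing $\poly(n)$-time, they obtain the parameter $\Omega(d)$, with an unspecified constant~\cite[Sec.~10]{GW}. They leave the maximization of the parameter aside, and single out the 3-regular case of this problem~\cite[Sec.~1.1.2]{GW}.

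\subsection{Our main results}

Throughout, the degree $d$ is a constant, graphs are simple, and $n$ is called \emph{admissible} if $dn$ is even. By \emph{expanders} we mean graphs whose edge expansion is at least a positive constant that is independent of $n$.

Considering any permutation without fixed points shows that $\gamma\leq d$. Our first result is a local construction that meets this bound up to a lower-order term.

\begin{theorem}[A local construction with nearly optimal robustness]\label{local:thm}
For every $d\geq42$, there is a family of $d$-regular expanders $\{G_n\}$, where $n$ ranges over all sufficiently large admissible integers, such that $G_n$ has $n$ vertices and is
\[
\bigl(d-\sqrt{8d}-23\bigr)\text{-robustly self-ordered}.
\]
Furthermore, a deterministic algorithm, given $n$ and $v\in[n]$, lists the neighbors of $v$ in $G_n$ in $\poly(\log n)$-time.
\end{theorem}

(The condition $d\geq42$ just makes the parameter positive.) The next two results determine the best asymptotic parameter for every degree.

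\begin{theorem}[The upper bound]\label{upper:thm}
For every $d\geq3$ and $\e>0$, and all sufficiently large $n$, no $n$-vertex graph of maximum degree at most $d$ is $(d-2+\e)$-robustly self-ordered.
\end{theorem}

\begin{theorem}[Attaining the upper bound]\label{optimal:thm}
For every $d\geq3$ and $\e>0$, the following hold for all sufficiently large admissible $n$.
\begin{enumerate}
\item A uniformly random $d$-regular $n$-vertex graph is $(d-2-\e)$-robustly self-ordered with probability $1-o(1)$.
\item A $(d-2-\e)$-robustly self-ordered $d$-regular $n$-vertex graph can be constructed deterministically in $\poly(n)$-time, where the polynomial depends on $d$ and $\e$.
\end{enumerate}
\end{theorem}

In particular, the optimal parameter for 3-regular graphs is~1. Part~1 sharpens~\cite[Thm.~6.1]{GW}, which gives the parameter $1/2$ for sufficiently large even degrees.

We do not achieve $d-2-\e$ and local constructibility simultaneously. The graphs of Part~2 consist of small connected components, and finding even one of these takes $\poly(n)$-time. For local constructions, an additive gap of $O(\sqrt d)$ remains.

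\subsection{Techniques}

We count the edges that a permutation maps to edges, which we call \emph{preserved}. Roughly speaking, if at most $\rho$ edges are preserved per moved vertex, then the robustness parameter is at least $d-2\rho$. The value $\rho\approx1$ cannot be avoided, since every large graph is almost covered by disjoint trees of a few shapes, and trees of the same shape can be exchanged.

\paragraph{Random graphs.}
Our main probabilistic tool (Lemma~\ref{main:lem}) says that, in a random regular graph, essentially one edge is preserved per moved vertex. It applies to all partial maps of bounded multiplicity, and not only to permutations. Maps with short cycles are the difficult ones for a union bound, because they preserve edges with higher probability. But there are also fewer of them. We balance the two effects by giving a vertex on a cycle of length $p$ the weight $1-1/p$, and then remove the weights by summation by parts. Theorem~\ref{optimal:thm} follows from this lemma and the sparsity of small sets.

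\paragraph{The local construction.}
The local constructions of~\cite{GW} pass through edge-colored graphs, and replacing colored edges by gadgets dilutes the robustness. We use no such replacement. Instead, we take a lift of a constant-size random graph $\Gamma$, so that each vertex has a \emph{position}, which is the vertex of $\Gamma$ below it. Almost all edges of $\Gamma$ are divided into $k\approx\sqrt{d/2}$ classes, and each class is lifted trivially, but in its own coordinates. Hence, the edges of each class form constant-size \emph{blocks}.

A permutation has two ways of moving a vertex. If it changes positions, then on each block it induces a map from $\Gamma$ to itself, and Lemma~\ref{main:lem} allows only $O(1)$ preserved edges per vertex and class. If it retains positions, then it may carry whole blocks to blocks. An expansion argument shows that a typical vertex benefits from this in at most one class, which has degree about $d/k$. The total loss is $O(k+d/k)=O(\sqrt d)$.

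\subsection{Perspective}

Robust asymmetry of random graphs was studied by O'Donnell, Wright, Wu, and Zhou~\cite{OWWZ}, and then by Feige~\cite{F}. In our terms, Feige showed non-constructively that graphs of average degree $d$ can have robustness $(1-o(1))\cdot d$ as $d$ grows. He also observed that every regular graph has a fixed-point-free permutation that preserves $\Omega(n)$ edges. Theorem~\ref{upper:thm} is a sharp form of this observation (which, for even-degree regular graphs, follows at once by rotating the cycles of a 2-factor). Theorem~\ref{local:thm} makes Feige's bound locally constructible for constant degrees, and Theorem~\ref{optimal:thm} determines its second term.

The largest overlap of two \emph{independent} random graphs was studied by Ding, Du, and Gong~\cite{DDG} and, for regular graphs, by D'Ascenzo and Michielan~\cite{DM}. The estimate \eqref{far:eq} below is the routine first-moment bound for that setting. Lemma~\ref{main:lem}, in contrast, compares a graph with itself. Following the orbits of vertex-pairs, as we do in its proof, is a standard device (see, e.g.,~\cite{OWWZ}).

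Two of our ingredients come from~\cite{GW}. These are the use of permutations whose action on pairs is expanding~\cite[Sec.~3]{GW}, and the greedy selection of small, pairwise far-apart components~\cite[Thm.~4.2 and Rem.~6.2]{GW}. Placing a constant-size random graph on the blocks of several partitions, and separating heavy blocks from light ones, is borrowed from constructions of lossless expanders~\cite{Gol,CRT,HLMRZ}. We reach every size by inserting vertices, in the spirit of Alon~\cite{A}.

\subsection{Roadmap}

Section~\ref{prelim:sec} sets up the counting and proves Theorem~\ref{upper:thm}. Section~\ref{random:sec} establishes two properties of random regular graphs. Sections~\ref{optimal:sec} and~\ref{local:sec} use them to prove Theorems~\ref{optimal:thm} and~\ref{local:thm}, respectively, and neither of these two sections depends on the other.

\section{Preserved Edges and the Upper Bound}\label{prelim:sec}

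We shall often restrict a permutation to a part of the graph, so it is convenient to work with partial maps.

\begin{definition}[Preserved edges]
Let $G=(V,E)$ be a graph. A \emph{partial map} is a function $\phi:S\to V$, where $S\subseteq V$. A vertex $v\in S$ is \emph{fixed} if $\phi(v)=v$ and is \emph{moved} otherwise, and $T(\phi)$ denotes the set of moved vertices. An edge $\{u,v\}\subseteq S$ is \emph{preserved} if $\{\phi(u),\phi(v)\}\in E$. We denote by $\inn(\phi)$ the number of preserved edges with two moved endpoints, and by $\out(\phi)$ the number of those with exactly one.
\end{definition}

The \emph{codegree} of a graph is the largest number of common neighbors of two distinct vertices.

\begin{claim}[From preserved edges to robustness]\label{count:clm}
Let $G=(V,E)$ be $d$-regular.
\begin{enumerate}
\item Every permutation $\pi$ satisfies $|E\triangle\pi(E)|\geq d\cdot|T(\pi)|-2\cdot\inn(\pi)-\out(\pi)$.
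\item If $G$ has codegree at most $c$, then every partial map $\phi$ satisfies $\out(\phi)\leq c\cdot|T(\phi)|$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $T=T(\pi)$, and let $\partial\geq\out(\pi)$ be the number of edges with exactly one endpoint in $T$. Then $(d|T|+\partial)/2$ edges touch $T$, and all other edges are preserved. Since $|E\triangle\pi(E)|$ is twice the number of edges that are not preserved, it equals $d|T|+\partial-2\cdot\inn(\pi)-2\cdot\out(\pi)$. Part~1 follows. For Part~2, if $\{u,w\}$ is preserved, $u$ is moved and $w$ is fixed, then $w$ is a common neighbor of $u$ and $\phi(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper:thm}]
Let $s=\lceil4/\e\rceil$; constants in this proof depend only on $d$ and $s$. We may assume that the graph is asymmetric. Then its connected components are pairwise non-isomorphic, so those with fewer than $s$ vertices cover $O(1)$ vertices in total.

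In every other component, take a rooted spanning tree. Repeatedly detach a minimal rooted subtree that has at least $s$ vertices. Once fewer than $s$ vertices remain, add them to an adjacent detached piece. This covers all but $O(1)$ vertices of the graph by disjoint trees, each having between $s$ and $(d+1)s$ vertices.

These trees have $O(1)$ isomorphism types. For each type that occurs at least twice, let $\pi$ shift the trees of this type cyclically, using tree isomorphisms, and let $\pi$ fix all other vertices. Then $\pi$ moves $t=n-O(1)$ vertices and preserves at least $(1-1/s)\cdot t$ edges. Hence, for large $n$,
\[
|E\triangle\pi(E)|\;\leq\;dn-2(1-1/s)\cdot t\;=\;(d-2+2/s)\cdot t+O(1)\;<\;(d-2+\e)\cdot t.\qedhere
\]
\end{proof}

\section{Two Properties of Random Regular Graphs}\label{random:sec}

In this section $d\geq3$, and $\Gamma$ is a uniformly random $d$-regular graph on $[\ell]$, where $\ell$ is admissible and tends to infinity. We write \emph{w.h.p.} for ``with probability $1-o(1)$''.

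We use two standard facts (see~\cite{W}). First, $\Gamma$ is connected w.h.p. Second, $\Gamma$ is distributed as the outcome of the configuration model conditioned on being simple, and this event has probability at least $1/c$ for some $c=c(d)$. It follows that every set $F$ of vertex-pairs satisfies
\begin{equation}\label{subgraph:eq}
\Pr[F\subseteq E(\Gamma)]\;\leq\;c\cdot(3d/\ell)^{|F|}.
\end{equation}
Indeed, we may assume that $f=|F|\leq d\ell/2$. There are at most $d^{2f}$ ways to choose half-edges that realize $F$. Each choice is realized with probability $\prod_{i=1}^{f}(d\ell-2i+1)^{-1}$. This is at most $(3/(d\ell))^f$, because the decreasing sequence $d\ell-1,d\ell-3,\ldots,1$ has geometric mean at least $d\ell/3$.

\subsection{Small sets are sparse}

Call an $\ell$-vertex graph \emph{$(\e,\delta)$-sparse} if every set of $s\leq\delta\ell$ vertices spans at most $(1+\e)s$ edges. If $\e<1/5$ and $\delta\ell\geq5$, then such a graph contains no $K_{2,3}$, and so its codegree is at most~2. The following fact is well known.

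\begin{lemma}[Sparsity]\label{sparse:lem}
For every $\e\in(0,1]$ there is $\delta>0$ such that, w.h.p., $\Gamma$ is $(\e,\delta)$-sparse.
\end{lemma}

\begin{proof}
Choose $\delta$ such that $243d^2\delta^\e\leq1/2$. Let $s\leq\delta\ell$ and $f=\lfloor(1+\e)s\rfloor+1$. By \eqref{subgraph:eq}, the probability that some $s$ vertices span at least $f$ edges is at most
\[
c\cdot\binom{\ell}{s}\binom{s^2}{f}\Bigl(\frac{3d}{\ell}\Bigr)^f
\;\leq\;c\cdot\Bigl(\frac{3\ell}{s}\Bigr)^s\Bigl(\frac{9ds}{\ell}\Bigr)^{(1+\e)s}
\;\leq\;c\cdot\bigl(243d^2\cdot(s/\ell)^\e\bigr)^s.
\]
This bound is at most $c\cdot2^{-s}$, and it tends to zero for each fixed $s$. So its sum over $s$ is $o(1)$.
\end{proof}

\subsection{One preserved edge per moved vertex}

The \emph{multiplicity} of a partial map is the largest number of preimages of a vertex.

\begin{lemma}[Main lemma]\label{main:lem}
For every constant $M$ there is a constant $C=C(d,M)$ such that, w.h.p., every partial map $\phi$ of $\Gamma$ that has multiplicity at most $M$ satisfies
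\[
\inn(\phi)+\out(\phi)\;\leq\;|T(\phi)|+\frac{C\cdot\ell}{\log\ell}.
\]
\end{lemma}

\begin{proof}
All maps in this proof have multiplicity at most $M$, and hidden constants depend only on $d$ and $M$. For $\phi:S\to[\ell]$ and $v\in S$, the \emph{period} $p(v)$ is the least $t\geq1$ such that $\phi^t(v)$ is defined and equals $v$. If there is no such $t$, then $p(v)=\infty$. The \emph{weight} of $v$ is $1-1/p(v)$, and the weight of a pair of vertices is the larger of their two weights. Let $h(\phi)$ be the total weight of the vertices of $S$. Note that $h(\phi)$ equals $|S|$ minus the number of cycles of $\phi$, where fixed points count as cycles.

We first prove a weighted version of the lemma.

\begin{claim}[The weighted bound]\label{weighted:clm}
For some $\eta=O(\ell/\log\ell)$, w.h.p., for every $\phi$ the edges preserved by $\phi$ have total weight at most $h(\phi)+\eta$.
\end{claim}

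\begin{proof}
We take a union bound over certificates. A \emph{certificate} $(\phi,K)$ consists of a map $\phi:S\to[\ell]$ and a set $K$ of at most $d\ell/2$ pairs of vertices of $S$, such that the two vertices of each pair have distinct images. Let $F=K\cup\phi(K)$ and $f=|F|\leq d\ell$. The certificate \emph{occurs} if $F\subseteq E(\Gamma)$. In particular, every map together with its set of preserved edges is a certificate that occurs.

\smallskip\noindent\emph{The weight of a certificate.}
Consider the directed graph on $F$ that has an arc from $e$ to $\phi(e)$ for each $e\in K$. Its out-degrees are at most one. So each of its weakly connected components contains either a unique sink or a unique cycle (possibly a loop), and this sink or cycle is reachable from the entire component. Choose a \emph{root} in each component, which is the sink or the lexicographically first pair on the cycle.

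Call a pair \emph{antipodal} if some power of $\phi$ exchanges its two vertices. Each of these vertices then lies half-way around the $\phi$-cycle of the other, so there are at most $\ell/2$ antipodal pairs. Call a component \emph{exceptional} if it has a cycle and its root is antipodal, and \emph{ordinary} otherwise. Let $r$ be the number of ordinary components. We claim that
\begin{equation}\label{weight:eq}
\text{the total weight of $K$ is at most $f-r$.}
\end{equation}
Since weights are at most one, it suffices to save one unit in each ordinary component. A sink does not belong to $K$, so it saves one unit. Suppose instead that the component has a cycle of length $t$. Then $\phi^t$ maps the root to itself and, as the root is not antipodal, fixes both of its vertices. Hence $\phi^t$ fixes both vertices of every pair on the cycle. Each of these $t$ pairs thus has weight at most $1-1/t$, and together they save one unit.

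\smallskip\noindent\emph{The number of certificates.}
There are at most $4^\ell\cdot\ell^h$ maps with $h(\phi)=h$. To see this, mark one vertex on each cycle. For each vertex of $[\ell]$, specify whether it is outside $S$, of infinite period, unmarked and of finite period, or marked. Then specify the images of the $h$ unmarked vertices of $S$. This arranges the vertices of finite period in paths that end at the marked vertices, and each marked vertex must be mapped to the start of its path.

Next, fix $\phi$, $f$ and $r$. There are at most $\binom{\ell^2}{r}\leq\ell^r\cdot\ell^r/r!\leq\ell^r\exp(\ell)$ choices for the ordinary roots, and at most $2^\ell$ choices for the exceptional ones. Given the roots, we recover $K$ by searching backwards along the arcs. For each of the $f$ pairs reached, we specify which of its at most $M^2$ preimage pairs belong to $K$. This leaves at most $2^{M^2f}=\exp(O(\ell))$ possibilities.

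\smallskip\noindent\emph{The union bound.}
By \eqref{subgraph:eq}, the expected number of occurring certificates with parameters $(h,f,r)$ is at most $\exp(O(\ell))\cdot\ell^{\,h+r-f}$. There are $O(\ell^3)$ such triples. Hence, for a suitable $\eta=O(\ell/\log\ell)$, w.h.p.\ every occurring certificate satisfies $f-r\leq h+\eta$. The claim follows from \eqref{weight:eq}.
\end{proof}

\noindent\emph{Removing the weights.}
Assume the conclusion of Claim~\ref{weighted:clm}, and fix $\phi$. Let $j$ range over the ordered set $\{2,3,\ldots,\ell,\infty\}$. Define $a_j$ as the number of preserved edges whose larger endpoint period is $j$, minus the number of vertices of period $j$. Then
\[
\textstyle\sum_j a_j\;=\;\inn(\phi)+\out(\phi)-|T(\phi)|.
\]
Restricting $\phi$ to the vertices of period at most $j$ does not change their periods. Applying the claim to this restriction, and recalling that fixed vertices have weight zero, we get
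\[
A_j\;:=\;\sum_{2\leq i\leq j}(1-1/i)\cdot a_i\;\leq\;\eta.
\]
The numbers $c_j=(1-1/j)^{-1}$ decrease from $c_2=2$ to $c_\infty=1$. Let $c_j^+$ be the number that follows $c_j$ in this sequence, where $c_\infty^+=0$. Summation by parts gives
\[
\sum_j a_j\;=\;\sum_j(c_j-c_j^+)\cdot A_j\;\leq\;2\eta,
\]
and the lemma follows.
\end{proof}

\section{Attaining the Optimal Parameter}\label{optimal:sec}

We now prove Theorem~\ref{optimal:thm}. We may assume that $\e<1/5$, and it suffices to obtain the parameter $d-2-4\e$. Let $\delta$ be as in Lemma~\ref{sparse:lem}.

\subsection{Random graphs}

Call a graph \emph{tight} if every injective partial map $\phi$ satisfies
\begin{equation}\label{tight:eq}
2\cdot\inn(\phi)+\out(\phi)\;\leq\;(2+4\e)\cdot|T(\phi)|.
\end{equation}
By Claim~\ref{count:clm}, a tight $d$-regular graph is $(d-2-4\e)$-robustly self-ordered. So the next lemma implies Part~1 of the theorem.

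\begin{lemma}[Random regular graphs are tight]\label{tight:lem}
W.h.p., a random $d$-regular $\ell$-vertex graph is both $(\e,\delta)$-sparse and tight.
\end{lemma}

\begin{proof}
Assume the conclusions of Lemma~\ref{sparse:lem} and of Lemma~\ref{main:lem} with $M=1$. Fix an injective partial map $\phi$, and let $T=T(\phi)$.

\smallskip\noindent\emph{Case 1: $(d+2)\cdot|T|>\delta\ell$.}
For large $\ell$, Lemma~\ref{main:lem} gives $\inn(\phi)+\out(\phi)\leq(1+\e)\cdot|T|$, which implies \eqref{tight:eq}.

\smallskip\noindent\emph{Case 2: $(d+2)\cdot|T|\leq\delta\ell$.}
Let $K$ be the set of preserved edges that touch $T$, and let $K'=\phi(K)$ and $T'=\phi(T)$. Let $W$ be the set of fixed vertices that touch $K$, and let $W'\subseteq W$ consist of those that touch $K\cap K'$. By injectivity, $W$ is disjoint from $T'$. The edges of $K\cup K'$ lie inside $T\cup T'\cup W$, which has at most $(d+2)\cdot|T|$ vertices. The edges of $K\cap K'$ lie inside $(T\cap T')\cup W'$.

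Every $w\in W'$ touches at least two edges of $K$. Indeed, an edge $\{u,w\}\in K\cap K'$ is the image of an edge $\{u',w\}\in K$, and $u'\neq u$ since $u'$ is moved. Hence $|W|+|W'|\leq\out(\phi)$. Applying sparsity to the two foregoing vertex sets, we get
\[
2\cdot\inn(\phi)+2\cdot\out(\phi)\;=\;|K\cup K'|+|K\cap K'|\;\leq\;(1+\e)\cdot\bigl(2|T|+\out(\phi)\bigr).
\]
The codegree is at most~2, so $\out(\phi)\leq2|T|$ by Claim~\ref{count:clm}, and \eqref{tight:eq} follows.
\end{proof}

\subsection{A polynomial-time construction}

Given $n$, let $\ell$ be the least even integer such that $\ell^{\e\delta\ell/2}\geq n$. Note that $\ell^\ell=\poly(n)$. Call two graphs \emph{far apart} if every injection from a set of $s\geq\delta\ell$ vertices of one graph into the other maps at most $(1+\e)s$ edges to edges. This relation is symmetric, as is seen by inverting the injection.

Let $H$ be a fixed $d$-regular graph with fewer than $2\ell$ vertices, and let $\Gamma$ be a random $d$-regular graph on $[\ell]$. We take a union bound over a set of $s\geq\delta\ell$ vertices of $H$, a set of more than $(1+\e)s$ edges inside it, and one of the at most $\ell^s$ injections into $[\ell]$. By \eqref{subgraph:eq},
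\begin{equation}\label{far:eq}
\Pr[\text{$H$ and $\Gamma$ are not far apart}]\;\leq\;\exp(O(\ell))\cdot\ell^{-\e\delta\ell}\;=\;o(1/n).
\end{equation}

\begin{construction}[A disjoint union of tight graphs]
Write $n=q\ell+r$, where $0\leq r<\ell$. Let $\Gamma_1$ be the lexicographically first $d$-regular graph on $\ell+r$ vertices that is $(\e,\delta)$-sparse and tight. For $i=2,\ldots,q$, let $\Gamma_i$ be the first such graph on $\ell$ vertices that is far apart from each of $\Gamma_1,\ldots,\Gamma_{i-1}$. Output the disjoint union of $\Gamma_1,\ldots,\Gamma_q$.
\end{construction}

\begin{proof}[Proof of Part 2 of Theorem~\ref{optimal:thm}]
Both $\ell$ and $\ell+r$ are admissible, so each $\Gamma_i$ exists by Lemma~\ref{tight:lem} and \eqref{far:eq}. There are $\ell^{O(\ell)}$ candidates for it, and each can be checked in time $n\cdot\ell^{O(\ell)}$ by trying all partial injections. The running time is therefore $\poly(n)$.

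Let $\pi$ be a permutation of the union, and let $S_{i,j}$ be the set of vertices of $\Gamma_i$ that $\pi$ maps into $\Gamma_j$. These sets partition the vertices, and every preserved edge lies inside one of them. The restriction of $\pi$ to $S_{i,i}$ satisfies \eqref{tight:eq}, since $\Gamma_i$ is tight.

If $i\neq j$, then all vertices of $S_{i,j}$ are moved, and $S_{i,j}$ spans at most $(1+\e)\cdot|S_{i,j}|$ preserved edges. This follows from sparsity if $|S_{i,j}|<\delta\ell$, and from the two graphs being far apart otherwise. So this restriction satisfies \eqref{tight:eq} too. Summing over all $i$ and $j$ shows that $\pi$ satisfies \eqref{tight:eq}, and Claim~\ref{count:clm} completes the proof.
\end{proof}

\section{The Local Construction}\label{local:sec}

In this section we prove Theorem~\ref{local:thm}. We prepare a constant-size base graph in Section~\ref{base:sec}, and the permutations by which it is lifted in Section~\ref{perm:sec}. The construction appears in Section~\ref{construct:sec}, and its robustness is analyzed in Section~\ref{analysis:sec}.

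Fix $d\geq42$. Let $\e=1/d$, let $\delta$ be as in Lemma~\ref{sparse:lem}, and set
\[
k=\bigl\lceil\sqrt{d/2}\,\bigr\rceil\qquad\text{and}\qquad\lambda=\frac{\delta}{2dk^2}.
\]
All constants in this section depend only on $d$.

\subsection{The base graph}\label{base:sec}

A permutation of a lift induces maps of the base graph that may have large multiplicity. What they retain is injectivity around each vertex, and this turns out to suffice. We say that $\phi$ is \emph{locally injective} on a set of edges $K$ if $\phi(u)\neq\phi(u')$ whenever $\{v,u\}$ and $\{v,u'\}$ are distinct edges of $K$.

\begin{lemma}[The base graph]\label{base:lem}
For every sufficiently large even $b$, there is a connected $d$-regular graph $\Gamma$ on $[b]$ with the following properties.
\begin{enumerate}
\item It is $(\e,\delta)$-sparse and has codegree at most~2.
\item If $\phi:U\to[b]$ is a partial map without fixed points, and $K$ is a set of preserved edges on which $\phi$ is locally injective, then $|K|\leq(2+2\e)\cdot|U|$.
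\end{enumerate}
\end{lemma}

\begin{proof}
Let $M=\lceil(d+1)/\delta\rceil$. Take a connected graph that satisfies the conclusions of Lemma~\ref{sparse:lem} and of Lemma~\ref{main:lem} for this $M$. Property~1 is immediate, and so is Property~2 when $|U|\leq\delta b$. So suppose that $|U|>\delta b$. Let $H$ be the set of vertices that have more than $M$ preimages, and let $H^+$ consist of $H$ and its neighbors. Then $|H^+|\leq(d+1)\cdot b/M\leq\delta b$.

Consider first the edges of $K$ that touch $\phi^{-1}(H)$. Their images lie inside $H^+$, and each subset of $H^+$ spans at most $1+\e$ edges per vertex. By the max-flow min-cut theorem, every edge inside $H^+$ can therefore split one unit of charge between its endpoints so that no vertex receives more than $1+\e$. Let each of the edges $\{u,v\}$ under consideration give to $u$ and $v$ the amounts that its image gives to $\phi(u)$ and $\phi(v)$, respectively. By local injectivity, $u$ receives no more than $\phi(u)$ does. Hence there are at most $(1+\e)\cdot|U|$ such edges.

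The other edges of $K$ are preserved by the restriction of $\phi$ to $U\setminus\phi^{-1}(H)$, which has multiplicity at most $M$. By Lemma~\ref{main:lem}, their number is at most $|U|+Cb/\log b$. This is at most $(1+\e)\cdot|U|$ when $b$ is large enough.
\end{proof}

\subsection{Permutations that mix pairs}\label{perm:sec}

For $t\geq1$, let $X$ be the set of points of the projective plane over $\GF(2^t)$, which has size $m_t=4^t+2^t+1$. Let $X^{(2)}$ be the set of ordered pairs of distinct points. An irreducible polynomial of degree $t$ over $\GF(2)$ can be found deterministically in $\poly(t)$-time~\cite{S}. So we can compute in the field. We identify $X$ with $[m_t]$ by listing the points $(1,y,z)$, $(0,1,z)$ and $(0,0,1)$ in lexicographic order.

The group $\SL_3(\GF(2)[x])$ is generated by the twelve elementary matrices that differ from the identity in one off-diagonal entry, which is either $1$ or $x$. We denote them by $s_1,\ldots,s_{12}$, and note that they are involutions. This group has Kazhdan's property~(T), being a lattice in $\SL_3$ over a local field (see~\cite[Secs.~1.4 and~1.7]{BHV}). That is, there is an absolute constant $\kappa>0$ such that, in every unitary representation without non-zero invariant vectors, every vector $f$ satisfies $\max_i\|s_if-f\|\geq\kappa\|f\|$.

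Reducing modulo the irreducible polynomial maps this group onto $\SL_3(\GF(2^t))$, which acts transitively both on $X$ and on $X^{(2)}$. Consequently, for $Z\in\{X,X^{(2)}\}$ and every $f:Z\to\mathbb{R}$ that sums to zero,
\begin{equation}\label{kazhdan:eq}
\max_{i\in[12]}\|f\circ s_i-f\|\;\geq\;\kappa\cdot\|f\|.
\end{equation}
Here and below, norms and inner products refer to the counting measure.

\begin{lemma}[Mixing pairs]\label{mix:lem}
There is a finite list $\Sigma$ of words in $s_1,\ldots,s_{12}$, which does not depend on $t$, such that the following holds. For $f:X^{(2)}\to\mathbb{R}$, let $Qf(y)$ be the average of $f(g^{-1}y)$ over $g\in\Sigma$. Then every $A\subseteq X^{(2)}$ of density at most $\lambda$ satisfies $\|Q\one_A\|^2\leq2\lambda\cdot|A|$.
\end{lemma}

\begin{proof}
The operator $Q_0f=\frac12f+\frac1{24}\sum_if\circ s_i$ is symmetric and positive semidefinite, and
\[
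\langle f,Q_0f\rangle\;=\;\|f\|^2-\frac1{48}\sum_i\|f\circ s_i-f\|^2.
\]
By \eqref{kazhdan:eq}, its norm on the functions that sum to zero is at most $1-\kappa^2/48$. Choose a constant $L$ such that $(1-\kappa^2/48)^{2L}\leq\lambda$. Let $\Sigma$ list all $24^L$ words of length $L$ over the twelve generators and twelve copies of the identity, so that $Q=Q_0^L$. Splitting $\one_A$ into a constant function and a function that sums to zero gives $\|Q\one_A\|^2\leq|A|^2/|X^{(2)}|+\lambda\cdot|A|$.
\end{proof}

\subsection{The construction}\label{construct:sec}

Let $b_0\geq|\Sigma|^k$ be a sufficiently large even constant. In particular, Lemma~\ref{base:lem} applies to all even $b\geq b_0$.

\begin{construction}[The graph $G_n$]
Let $n$ be sufficiently large and admissible.
\begin{enumerate}
\item \emph{Sizes.} Let $m=m_t$ be the largest number of this form that does not exceed $n/b_0$, and let $X$ be the corresponding plane. Let $b$ be the largest even integer that does not exceed $n/m$, and let $r=n-bm$. Then $b_0\leq b<4b_0$ and $0\leq r<2m$, and $dr$ is even.

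\item \emph{Dividing the base graph.} Let $\Gamma$ be a graph on $[b]$ as in Lemma~\ref{base:lem}. Fix a spanning tree $Y$ of $\Gamma$. Fix also edges $a_1,\ldots,a_{12}$ and $e_1,\ldots,e_d$ outside $Y$, such that endpoints of different ones among these $d+12$ edges are at distance at least~3. They can be chosen greedily, since $b$ is large.

Partition the remaining edges into \emph{classes} $E_1,\ldots,E_k$, each of maximum degree at most $2k+1$. This is possible since, by Vizing's theorem, they split into $d+1\leq k(2k+1)$ matchings.

\item \emph{Coordinates.} Assign to each $j\in[b]$ a tuple $(g_{1,j},\ldots,g_{k,j})\in\Sigma^k$, by going cyclically through all $|\Sigma|^k$ tuples of entries of $\Sigma$. Each tuple is used at most $2b/|\Sigma|^k$ times.

\item \emph{The lift.} The \emph{old} vertices are the pairs $(x,j)\in X\times[b]$, and $j$ is the \emph{position} of $(x,j)$. For every edge $\{j,j'\}$ of $\Gamma$ and every $z\in X$, we introduce one edge:
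\begin{itemize}
\item if $\{j,j'\}\in E_i$, it joins $(g_{i,j}z,\,j)$ and $(g_{i,j'}z,\,j')$, and is called a \emph{main edge of class $i$};
\item if $\{j,j'\}=a_i$, where $j<j'$, it joins $(z,j)$ and $(s_iz,j')$;
\item if $\{j,j'\}$ belongs to $Y$ or is one of $e_1,\ldots,e_d$, it joins $(z,j)$ and $(z,j')$.
\end{itemize}

\item \emph{Adding $r$ vertices.} The $dm$ edges that lie over $e_1,\ldots,e_d$ form a matching. Order them by $z$ and then by the index of $e_i$, and delete the first $dr/2$ of them. List the $dr$ endpoints of the deleted edges in this order, and cut the list into $r$ consecutive groups of size $d$. For each group, add a \emph{new} vertex that is adjacent to its members.
\end{enumerate}
All edges of $G_n$ other than the main ones are called \emph{auxiliary}.
\end{construction}

In the lift, a vertex in position $j$ has exactly one neighbor in each position adjacent to $j$ in $\Gamma$, and no other neighbors. We use this fact repeatedly. It implies that the lift is simple and $d$-regular, and Step~5 retains both features.

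The graph $G_n$ is locally constructible. There are only constantly many possible values of $b$, so the objects of Steps~2 and~3 can be built into the algorithm. Given those, the neighbors of a vertex are found by applying constantly many 3-by-3 matrices over $\GF(2^t)$, where $t=O(\log n)$, and by simple arithmetic on indices.

\begin{claim}[Basic features of $G_n$]\label{features:clm}
The following hold.
\begin{enumerate}
\item The codegree of $G_n$ is at most~3.
\item Every vertex set $U$ spans at most $2|U|$ auxiliary edges.
\item The graphs $G_n$ are expanders.
\end{enumerate}
\end{claim}

\begin{proof}
Two old vertices in the same position have no old common neighbor. If their positions differ, then their old common neighbors lie in distinct positions that are adjacent to both, so there are at most two of them. An old vertex has at most one new neighbor. Hence two old vertices have at most three common neighbors, and two new vertices have none. Lastly, a common neighbor of a new vertex and an old vertex $v$ is an old vertex whose position is an endpoint of some $e_i$. By the distance condition in Step~2, at most two such positions are adjacent to that of $v$. This proves Part~1.

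For Part~2, orient each copy of $Y$ towards a root, and orient every other auxiliary edge away from an old endpoint. Each old vertex touches at most one edge of the latter type, so all out-degrees are at most~2.

For Part~3, let the \emph{cluster} of $x\in X$ consist of $\{x\}\times[b]$ and of the new vertices whose first neighbor lies in this set. The clusters partition the vertices. Each is connected and has size at most $b+2d$, and the clusters of $x$ and $s_ix$ are joined by an edge over $a_i$. Suppose that $c$ edges leave a vertex set $U$, and let $A$ be the set of points whose clusters are contained in $U$. At most $c$ clusters are split by $U$. Hence, for each $i$, at most $2c$ points $x\in A$ satisfy $s_ix\notin A$. Applying \eqref{kazhdan:eq} to $\one_A-|A|/m$ gives $\min(|A|,m-|A|)=O(c)$, and therefore $\min(|U|,n-|U|)=O(c)$.
\end{proof}

\subsection{The robustness analysis}\label{analysis:sec}

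For $i\in[k]$ and $z\in X$, define the \emph{block}
\[
B_{i,z}\;=\;\{(g_{i,j}z,\,j):j\in[b]\}.
\]
A block has one vertex in each position. For each $i$, the blocks $B_{i,z}$ partition the old vertices, and the main edges of class $i$ form a copy of $([b],E_i)$ on each of them.

\begin{lemma}[Few main edges are preserved]\label{analysis:lem}
Let $\pi$ be a permutation of the vertices of $G_n$, and let $T=T(\pi)$. Then at most $(2k+4)\cdot|T|$ main edges inside $T$ are mapped by $\pi$ to main edges.
\end{lemma}

\begin{proof}
Call these edges \emph{relevant}. Their endpoints are old vertices of $T$ that are mapped to old vertices. We partition the set of all such vertices into $T_0$, consisting of those whose position is retained by $\pi$, and $T_1$, consisting of those whose position changes. We count the relevant edges according to the location of their endpoints.

\medskip\noindent\emph{Case 1: One endpoint is in $T_1$ and the other is in $T_0$.}
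Let $u\in T_1$ and $v\in T_0$ be the endpoints. The position of $v$ is a common neighbor, in $\Gamma$, of the positions of $u$ and of $\pi(u)$, which are distinct. Given $u$, this leaves at most two choices for the position of $v$, and hence for $v$. So there are at most $2\cdot|T_1|$ such edges.

\medskip\noindent\emph{Case 2: Both endpoints are in $T_1$.}
Fix a block $B=B_{i,z}$, and identify its vertices with their positions. For $u\in B\cap T_1$, let $\phi(u)$ be the position of $\pi(u)$. This is a partial map of $\Gamma$ without fixed points. Let $K$ be the set of relevant edges of class $i$ inside $B\cap T_1$.

The edges of $K$ are preserved by $\phi$, because main edges lie over edges of $\Gamma$. Moreover, $\phi$ is locally injective on $K$. Indeed, if $\{v,u\}$ and $\{v,u'\}$ are distinct edges of $K$, then $\pi(u)$ and $\pi(u')$ are distinct neighbors of $\pi(v)$ in the lift, and so they have different positions. Lemma~\ref{base:lem} gives $|K|\leq(2+2\e)\cdot|B\cap T_1|$. Every old vertex lies in $k$ blocks, and $k\e\leq1$, so this case has at most $(2k+2)\cdot|T_1|$ edges.

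\medskip\noindent\emph{Case 3: Both endpoints are in $T_0$.}
For $v=(x,j)\in T_0$ with $\pi(v)=(x',j)$, and for $i\in[k]$, define the \emph{$i$-label} of $v$ as
\[
\bigl(g_{i,j}^{-1}x,\;g_{i,j}^{-1}x'\bigr)\;\in\;X^{(2)}.
\]
It names the class-$i$ blocks that contain $v$ and $\pi(v)$. The image of a relevant edge of class $i$ inside $T_0$ lies over the same edge of $\Gamma$, so it has class $i$ too. It follows that the two endpoints of such an edge have the same $i$-label.

Call $y\in X^{(2)}$ \emph{$i$-heavy} if it is the $i$-label of more than $\delta b$ vertices, and let $A_i$ be the set of $i$-heavy labels. The vertices with a given $i$-label lie in a single block. If there are $s$ of them, then they span at most $(k+\frac12)\cdot s$ edges of class $i$, by the degree bound on $E_i$. If the label is not $i$-heavy, then they span at most $(1+\e)\cdot s$ such edges, by sparsity. Let $\nu(v)$ be the number of indices $i$ for which the $i$-label of $v$ is $i$-heavy. Then the number of edges in the current case is at most
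\begin{equation}\label{case3:eq}
(1+\e)\cdot k\cdot|T_0|\;+\;\Bigl(k+\frac12\Bigr)\cdot\sum_{v\in T_0}\nu(v).
\end{equation}

It remains to show that the average of $\nu(v)$ is not much larger than one. We have $|A_i|\leq|T_0|/(\delta b)\leq m/\delta$. Since $|X^{(2)}|=m(m-1)$, the density of $A_i$ is at most $\lambda$ when $n$ is large. Fix $i\neq i'$. A vertex $v=(x,j)\in T_0$ is determined by $j$ and the pair $y=(x,x')$. So the number of vertices whose labels are heavy for both $i$ and $i'$ is at most
\[
\sum_{j\in[b]}\;\sum_{y\in X^{(2)}}\one_{A_i}(g_{i,j}^{-1}y)\cdot\one_{A_{i'}}(g_{i',j}^{-1}y)
\;\leq\;2b\cdot\langle Q\one_{A_i},Q\one_{A_{i'}}\rangle
\;\leq\;2b\cdot2\lambda\cdot\frac{|T_0|}{\delta b}
\;=\;\frac{2\cdot|T_0|}{dk^2}.
\]
The first inequality uses Step~3 of the construction, and the independence of two coordinates of a uniform tuple in $\Sigma^k$. The second uses Cauchy--Schwarz and Lemma~\ref{mix:lem}. Summing over the fewer than $k^2/2$ pairs $\{i,i'\}$, and using $\nu\leq1+\binom{\nu}{2}$, we get
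\[
\sum_{v\in T_0}\nu(v)\;\leq\;|T_0|+\sum_{v\in T_0}\binom{\nu(v)}{2}\;\leq\;(1+\e)\cdot|T_0|.
\]
Hence \eqref{case3:eq} is at most $(1+\e)\cdot(2k+\frac12)\cdot|T_0|\leq(2k+2)\cdot|T_0|$.

\medskip
Together, the three cases give at most $(2k+4)\cdot|T_1|+(2k+2)\cdot|T_0|$ relevant edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local:thm}]
Regularity, expansion and local constructibility were established in Section~\ref{construct:sec}. Let $\pi$ be a permutation, let $T=T(\pi)$, and note that $\pi(T)=T$. By Claim~\ref{features:clm}, at most $2|T|$ of the preserved edges inside $T$ are auxiliary, and at most $2|T|$ of them have an auxiliary image. Lemma~\ref{analysis:lem} accounts for the rest, and so $\inn(\pi)\leq(2k+8)\cdot|T|$. Since the codegree is at most~3, we also have $\out(\pi)\leq3|T|$. By Claim~\ref{count:clm},
\[
|E\triangle\pi(E)|\;\geq\;(d-4k-19)\cdot|T|\;\geq\;\bigl(d-\sqrt{8d}-23\bigr)\cdot|T|,
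\]
where the last inequality uses $k<\sqrt{d/2}+1$.
\end{proof}

\paragraph{Digest.}
The loss of order $\sqrt d$ is a feature of the construction and not only of its analysis. A permutation that shifts all blocks of the largest class cyclically, while retaining positions, preserves $\Omega(d/k)$ edges per vertex. Theorem~\ref{optimal:thm} avoids this loss because its components are pairwise far apart, whereas here the blocks of a class are identical. Whether the parameter $d-2-\e$, or even $d-O(1)$, can be achieved by a local construction remains open.

\end{document}
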